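\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathfrak i}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
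\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathrm{Dom}}

\title{Long-Time Large Deviations for Mean-Field Granular Media Equations without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the occupation measure, over a time $T_N\to\infty$, of the empirical measure of $N$ granular-media diffusions. Budhiraja and Sullivan proved a large deviation principle (LDP) for it, with speed $NT_N$ and rate function one quarter of the averaged free-energy dissipation, under a condition that makes the free energy strongly convex. We determine exactly when their conclusion holds. For $C^2$ potentials with Lipschitz gradients and an even interaction, it holds if and only if the potential energy is bounded below and the mean squared force tends to infinity with the second moment. Phase transitions are allowed. The sufficiency part extends to the torus, to forces of any polynomial growth, and to repulsive singular interactions, including the Coulomb gas in dimensions two and three. The LDP holds in Wasserstein topologies, for an optimal range of exponents. In the dissipative case the initial second moment may be as large as $e^{o(T_N)}$, which is also optimal. No relation between $N$ and $T_N$ is imposed. As an application we treat unconfined systems seen from their center of mass.
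\end{abstract}

{\small
\noindent\textbf{Keywords:} large deviations; occupation measures; McKean--Vlasov equations; phase transitions; Coulomb gas; Fisher information; Feynman--Kac formula.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60F10 (primary); 60K35, 35Q84 (secondary).\par}

\section{Introduction}

Let $\X$ be $\R^d$ or a flat torus $\T^d$. We study the particle system
\begin{equation}\label{eq:sde}
dX_i^N(t)=-\nabla V(X_i^N(t))\,dt-\frac1N\sum_{j\ne i}\nabla(W+g)\bigl(X_i^N(t)-X_j^N(t)\bigr)\,dt+\sqrt2\,dB_i(t),
\end{equation}
$i=1,\dots,N$, driven by independent Brownian motions. The function $V$ is an external potential. The interaction has a regular part $W$ and a short-range singular part $g$, which may be zero. Set
\[
\mu_t^N\doteq\frac1N\sum_{i=1}^N\delta_{X_i^N(t)},\qquad
\Gamma^{N,T}\doteq\frac1T\int_0^T\delta_{\mu^N_t}\,dt .
\]
We are interested in the large deviations of $\Gamma^{N,T_N}$ for an arbitrary sequence $T_N\to\infty$.

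For a fixed horizon, the large deviations of $\mu^N$ go back to Dawson and G\"artner \cite{DG}. The simultaneous limit was studied by Budhiraja and Sullivan \cite{BS}, for $\X=\R^d$ and $g=0$. They obtained an LDP with speed $NT_N$ and rate function
\begin{equation}\label{eq:rate}
\cI(\Gamma)=\int\ii(\mu)\,\Gamma(d\mu),\qquad
\ii(\mu)=\frac14\int\bigl|\nabla\log\rho+\nabla V+\nabla(W+g)*\mu\bigr|^2\,d\mu ,
\end{equation}
where $\rho$ is the density of $\mu$. Their LDP assumes that $V,W$ are $C^2$ with Lipschitz gradients, that $W$ is even, that an initial moment of order larger than two is bounded, and that
\begin{equation}\label{eq:diss}
(x-y)\cdot\bigl(\nabla V(x)-\nabla V(y)+\nabla W(x-z)-\nabla W(y-z')\bigr)\ge\lambda|x-y|^2-\lambda'|z-z'|^2
\end{equation}
for some $\lambda>\lambda'\ge0$. (Their lower bound needs neither \eqref{eq:diss} nor evenness.) Condition \eqref{eq:diss} makes the free energy strongly geodesically convex, so it excludes phase transitions. They expect the result to hold on the torus without convexity. They leave that case, and the case $V=0$, for future work.

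Dupuis and Rousset \cite{DR} independently proved an LDP on the torus for general continuous drifts, reversible or not. Their rate function is the value of a stationary control problem, and they leave open its identification with \eqref{eq:rate}. Their setting does not include noncompact state spaces or singular forces. Iterated limits of a similar kind were studied by Bertini, Gabrielli and Landim \cite{BGL1,BGL2}. See also \cite{NR} for Stein variational dynamics and \cite{BZ} for a simultaneous small-noise and long-time limit.

Our results are as follows.
\begin{enumerate}[label=(\roman*)]
\item In the regularity class of \cite{BS}, we replace \eqref{eq:diss} by a condition that is \emph{necessary and sufficient} (Theorem~\ref{thm:iff}). It involves only the behavior of the potentials at infinity.
\item We prove the LDP with rate \eqref{eq:rate} for forces of any polynomial growth, and with repulsive singularities that include the Coulomb kernel for $d=2,3$ (Theorem~\ref{thm:main}). The topology is stronger, and the condition on the initial data weaker, than in \cite{BS}.
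\item On the torus no coercivity condition is needed. This confirms the expectation in \cite{BS}. Since rate functions are unique, it also shows that for \eqref{eq:sde} with $g=0$ and even $W$ the rate function of \cite[Theorem~2.9]{DR} equals \eqref{eq:rate}.
\item We prove the LDP for the centered system when $V=0$ (Corollary~\ref{cor:center}).
\end{enumerate}
We do not reach all locally integrable Riesz kernels $|x|^{-s}$. Our proof needs $s\le d-2$ and $s<2$, and we leave the remaining exponents open.

We now outline the proof. The upper bound in \cite{BS} comes from It\^o's formula for a mollified free energy. We use reversibility instead. The classical ground state transformation bounds exponential moments of $\Gamma^{N,T}$ by the principal eigenvalue of an $N$-body Schr\"odinger operator. The prefactor is only exponential in $N$ and in the initial energy, so $T_N$ may diverge arbitrarily slowly. We estimate the eigenvalue by testing the Dirichlet form against vector fields that depend on the empirical measure. Without a drift, this estimate is the known mean-field lower bound for the Fisher information \cite{Ki,HM,Ro}. The relative Fisher information of systems with semiconvex potentials is studied in \cite{DGPS}, and a small-noise analogue in \cite{DM}. Many-body ground states were used for long-time Brownian asymptotics in \cite{ABK}. Controlling a singular kernel by the Fisher information is an idea used in \cite{FHM}.

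For the lower bound we follow \cite{BS} in reducing to finitely many smooth profiles. Their control cancels the whole interaction, which may have infinite cost when $g\neq0$. We keep the singularity and cancel the rest. The controlled system is again of the form \eqref{eq:sde}, and the target profile is the only zero of its local cost. The upper bound then supplies the law of large numbers that is needed. For necessity, we show that if the energy is unbounded below, the cloud can escape at a cost that is negligible on the scale $NT_N$.

\subsection{Notation}
On $\T^d$, $|x|$ is the distance to the origin. For a Polish space $E$, the space $\cP(E)$ of probability measures carries the weak topology. Write $m_p(\mu)\doteq\int|x|^p\,d\mu$, with $m_0=1$. Let $\cP_p$ be the set of $\mu\in\cP(\X)$ with $m_p(\mu)<\infty$. It is Polish when convergence means weak convergence together with convergence of $m_p$. In particular $\cP_0=\cP(\X)$. The sets $\{m_q\le M\}$ are compact in $\cP_p$ for $q>p$.

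For $\bx\in\X^N$ put $\mu_\bx\doteq N^{-1}\sum_i\delta_{x_i}$. The Fisher information is $I(\mu)\doteq4\int|\nabla\sqrt\rho|^2dx$ if $\mu=\rho\,dx$ with $\sqrt\rho\in H^1$, and $I(\mu)\doteq\infty$ otherwise. We use the standard dual formula (see \cite{HM})
\begin{equation}\label{eq:dual0}
\tfrac14I(\mu)=\sup_{\varphi\in C_c^\infty(\X;\R^d)}\int\bigl(-\nabla\cdot\varphi-|\varphi|^2\bigr)\,d\mu .
\end{equation}
Relative entropy is denoted by $R(\cdot\|\cdot)$. For every event $B$ with $\QQ(B)>0$,
\begin{equation}\label{eq:ent}
\log\PP(B)\ge-\bigl(R(\QQ\|\PP)+\log2\bigr)/\QQ(B).
\end{equation}
We fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\eta(x)\doteq\chi(|x|/\eta)$. Positive constants $c,C$ may change from line to line. They never depend on $N$ or on the horizon.

\section{Setting and Main Result}

The following regularity assumption is in force throughout.

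\begin{assumption}\label{ass:reg}
Let $r>0$, with $r=1$ on the torus, and put $r'\doteq\max\{r-1,0\}$.
\begin{enumerate}[label=(\alph*)]
\item $V,W\in C^2(\X)$, $W$ is even, and
\[
|\nabla V(x)|+|\nabla W(x)|\le C(1+|x|)^r,\qquad |\nabla^2V(x)|+|\nabla^2W(x)|\le C(1+|x|)^{r'} .
\]
\item Either $g=0$, in which case we put $s=0$, or $d\ge2$ and the following holds. The function $g\in C^2(\X\setminus\{0\})$ is even, nonnegative, vanishes outside a bounded set, and tends to $\infty$ at the origin. Moreover $|\nabla g(x)|\le C|x|^{-1-s}$ for some $0\le s<\min\{2,d-1\}$, and $\Delta g\le C$ in the sense of distributions on $\X$.
\end{enumerate}
\end{assumption}

Fix $a\in(s,2)$ and let $\kappa\doteq ar'/(a-s)$. Define the regular force, its mean square and the regular potential energy by
\[
b_\mu\doteq\nabla V+\nabla W*\mu,\qquad
\sD(\mu)\doteq\int|b_\mu|^2d\mu,\qquad
\cE(\mu)\doteq\int V\,d\mu+\frac12\int W*\mu\,d\mu .
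\]
The function $\sD$ is the integral against $\mu^{\otimes3}$ of a continuous function with growth of order $2r$. It is therefore continuous on $\cP_{2r}$. We set $\sD=\infty$ outside $\cP_{2r}$.

\begin{assumption}\label{ass:coer}
\begin{enumerate}[label=(\alph*)]
\item $\cE$ is bounded below on compactly supported probability measures.
\item $\sD(\mu)\to\infty$ as $m_{2r}(\mu)\to\infty$.
\item For every $\eps>0$ there is $C_\eps$ such that $m_\kappa\le\eps\sD+C_\eps$.
\end{enumerate}
\end{assumption}

This assumption is automatic on the torus, and part (c) is automatic when $r\le1$. It always implies $\kappa<2r$. For $r>1$ this follows by applying (c) to Dirac masses.

\begin{remark}\label{rem:ex}\normalfont
(1) Let $r=1$ and suppose that $\int x\cdot b_\mu\,d\mu\ge c\,m_2(\mu)-C$. The Cauchy--Schwarz inequality gives $\sD\ge c\,m_2-C$. Also, contracting $\mu$ towards the origin decreases $\cE$ as long as $m_2(\mu)$ is large. So Assumption~\ref{ass:coer} holds. This covers \eqref{eq:diss}, as one sees by taking $y=z'=0$ and integrating against $\mu\otimes\mu$.

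(2) For general $r$, suppose that $x\cdot\nabla V\ge c|x|^{r+1}-C$ and $W=W_1+W_2$, where $W_1$ is radially nondecreasing and $|\nabla W_2|=o(|x|^r)$ at infinity. Then $\cE\ge c\,m_{r+1}-C$. Testing $b_\mu$ against the monotone field $|x|^{r-1}x$ gives $\sD\ge c\,m_{2r}-C$. So Assumption~\ref{ass:coer} holds if $\kappa<2r$, which for $s\le1$ is achieved by taking $a$ close to $2$. An example is the Desai--Zwanzig model $V=\beta(|x|^2-1)^2$, $W=\beta'|x|^2$, for all $\beta,\beta'>0$.

(3) Let $g_s(x)=|x|^{-s}$ for $s>0$ and $g_0(x)=-\log|x|$. If $s\le d-2$, $s<2$ and $\theta>0$, then $g=\theta\chi_{1/2}g_s$ satisfies Assumption~\ref{ass:reg}(b). The tail $\theta g_s-g$ has bounded first and second derivatives and at most logarithmic growth. By Lemma~\ref{lem:energy} below, adding it to $W$ preserves Assumption~\ref{ass:coer}. Thus the full kernel $\theta g_s$ is covered for every $\theta>0$. So is the periodic Coulomb kernel on $\T^2$ and $\T^3$.
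\end{remark}

Let $\Omega_N=\X^N$ if $g=0$, and let $\Omega_N$ be the set of configurations of distinct points otherwise. The system starts from $\bx^N\in\Omega_N$. Proposition~\ref{prop:fk} shows that it never leaves $\Omega_N$. Put
\[
\sM(\bx)\doteq m_{r+1}(\mu_\bx)+\frac1{2N^2}\sum_{i\ne j}g(x_i-x_j),\qquad
\sS(\mu)\doteq\iint_{x\ne y}|x-y|^{-a}\,\mu(dx)\mu(dy),
\]
with the convention that $\sS\equiv0$ when $g=0$.

\subsection{Main Result}

Let $\Dom\doteq\{\mu\in\cP_{2r}:I(\mu)<\infty\}$. Define $\ii$ by \eqref{eq:rate} on $\Dom$, and let $\ii=\infty$ elsewhere. We show in Section~\ref{sec:approx} that $\ii$ is finite on $\Dom$. Define $\cI$ by \eqref{eq:rate}. For $r=1$ and $g=0$ these are the definitions in \cite{BS}. A rate function is required to have compact level sets. Fix any sequence $T_N\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:coer} holds, together with one of the following:
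\begin{enumerate}[label=(\Alph*)]
\item $\sM(\bx^N)=o(T_N)$;
\item $\sD\ge c\,m_{r+1}-C$ and $\log\bigl(1+m_{2r}(\mu_0^N)+\sS(\mu^N_0)\bigr)=o(T_N)$.
\end{enumerate}
Then, for every $p\in[0,2r)$, $\cI$ is a rate function on $\cP(\cP_p)$, and $\{\Gamma^{N,T_N}\}$ satisfies the LDP on $\cP(\cP_p)$ with speed $NT_N$ and rate function $\cI$.
\end{theorem}

On the torus with $g=0$, condition (A) holds for all initial data. Under \eqref{eq:diss} with $r=1$ and $g=0$, condition (B) reads $\log(1+m_2(\mu_0^N))=o(T_N)$.

\begin{theorem}\label{thm:iff}
Let $\X=\R^d$ and $g=0$. Let $V,W\in C^2$ have Lipschitz gradients, so that $r=1$, and let $W$ be even. Fix initial data with $m_2(\mu_0^N)=o(T_N)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cI$ is a rate function on $\cP(\cP(\R^d))$, and $\{\Gamma^{N,T_N}\}$ satisfies the LDP with speed $NT_N$ and rate function $\cI$.
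\item $\cE$ is bounded below on $\cP_2$, and $\sD(\mu)\to\infty$ as $m_2(\mu)\to\infty$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:fk} contains the basic exponential estimate. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds under (A), and Section~\ref{sec:compact} proves that $\cI$ is a rate function. Section~\ref{sec:initial} treats (B). Section~\ref{sec:nec} proves Theorem~\ref{thm:iff}, and Section~\ref{sec:examples} gives examples.

Assumption~\ref{ass:coer} is in force in Sections~\ref{sec:fk}--\ref{sec:initial}. There we fix $p\in[r,2r)$. Smaller values of $p$ follow by the contraction principle.

\section{Feynman--Kac Representation}\label{sec:fk}

Equation \eqref{eq:sde} reads $dX^N=-\nabla H_N(X^N)\,dt+\sqrt2\,dB$, where
\[
H_N(\bx)\doteq N\cE(\mu_\bx)+\frac1{2N}\sum_{i\ne j}g(x_i-x_j)\le CN(1+\sM(\bx)).
\]
Note that $\nabla_{x_i}[N\cE(\mu_\bx)]=b_{\mu_\bx}(x_i)$. Let $U_N\doteq\frac14|\nabla H_N|^2-\frac12\Delta H_N$. For $\psi\in C_c^\infty(\Omega_N)$ let
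\[
Q_N(\psi)\doteq\int\bigl|\nabla\psi+\tfrac12\psi\nabla H_N\bigr|^2d\bx=\int\bigl(|\nabla\psi|^2+U_N\psi^2\bigr)\,d\bx .
\]

\begin{lemma}\label{lem:energy}
With $\alpha=\min\{1,2r\}$, we have $H_N(\bx)\ge N\cE(\mu_\bx)\ge\sum_i|x_i|^\alpha-CN$. Consequently $H_N$ has compact sublevel sets in $\Omega_N$, and $\int e^{-H_N/2}d\bx\le e^{CN}$.
\end{lemma}

\begin{proof}
Only $\X=\R^d$ needs an argument. Since $\cE$ is bounded below, the map $\by\mapsto\cE(\mu_\by)+N^{-1/2}|\by-\bx|$ attains its minimum. At a minimizer $\by$, the gradient of the first term has norm at most $N^{-1/2}$. This says that $\sD(\mu_\by)\le1$, so $m_{2r}(\mu_\by)\le C$. Hence
\[
m_\alpha(\mu_\bx)\le m_\alpha(\mu_\by)+1+N^{-1/2}|\by-\bx|\le C+\cE(\mu_\bx)-\cE(\mu_\by)\le C+\cE(\mu_\bx).\qedhere
\]
\end{proof}

For $d\ge2$, the H\"older and Sobolev inequalities give, for every $\eps>0$,
\begin{equation}\label{eq:hardy}
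\sup_y\int|x-y|^{-a}f(x)^2dx\le\eps\|\nabla f\|_2^2+C_\eps\|f\|_2^2,\qquad f\in H^1(\X),
\end{equation}
because $a<2$. Set $\sG\doteq\frac18\sD+\sS$.

\begin{lemma}\label{lem:coer}
For $\eps>0$ and $\mu\in\cP_{2r}$,
\begin{equation}\label{eq:cross}
m_{r'}(\mu)+\iint_{x\ne y}|b_\mu(x)-b_\mu(y)|\,|\nabla g(x-y)|\,\mu(dx)\mu(dy)\le\eps\sD(\mu)+C_\eps(1+\sS(\mu)).
\end{equation}
Moreover, for $\bx\in\Omega_N$ and $\psi\in C_c^\infty(\Omega_N)$,
\begin{align}
U_N(\bx)&\ge N\bigl(\sG(\mu_\bx)-C\sS(\mu_\bx)-C\bigr),\label{eq:U}\\
Q_N(\psi)&\ge\frac12\int|\nabla\psi|^2d\bx+N\int\bigl(\sG(\mu_\bx)-C\bigr)\psi^2d\bx.\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
Since $g$ has bounded support, the integrand in \eqref{eq:cross} is at most $CK|x-y|^{-s}$, where $K=1+|x|^{r'}+m_{r'}(\mu)$. Young's inequality gives $K|z|^{-s}\le K^{a/(a-s)}+|z|^{-a}$. By Jensen's inequality, the left side of \eqref{eq:cross} is thus at most $C(1+m_\kappa+\sS)$. Now apply Assumption~\ref{ass:coer}(c).

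Let $\mu=\mu_\bx$. Dropping the square of the singular force and using that $\nabla g$ is odd, we get
\[
\frac1N|\nabla H_N(\bx)|^2\ge\sD(\mu)+\iint_{x\ne y}(b_\mu(x)-b_\mu(y))\cdot\nabla g(x-y)\,\mu(dx)\mu(dy).
\]
Also $\Delta H_N(\bx)\le CN(1+m_{r'}(\mu))$, since $\Delta g\le C$. So \eqref{eq:U} follows from \eqref{eq:cross}.

Finally, applying \eqref{eq:hardy} in the variable $x_i$ for each pair $(i,j)$ gives
\[
N\int\sS(\mu_\bx)\psi^2d\bx\le\eps\int|\nabla\psi|^2d\bx+C_\eps N\int\psi^2d\bx .
\]
Together with \eqref{eq:U}, this proves \eqref{eq:Q}.
\end{proof}

Let $A$ be a function of measures such that $\bx\mapsto A(\mu_\bx)$ is continuous on $\Omega_N$. Define
\[
\lambda_N(A)\doteq\sup\Bigl\{\int A(\mu_\bx)\psi^2d\bx-\frac1NQ_N(\psi):\ \psi\in C_c^\infty(\Omega_N),\ \|\psi\|_2=1\Bigr\}.
\]
Clearly $\lambda_N(0)\le0$, and \eqref{eq:Q} gives $\lambda_N(\sG)\le C$.

\begin{proposition}\label{prop:fk}
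For every $\bx\in\Omega_N$, equation \eqref{eq:sde} has a unique global solution in $\Omega_N$. If $A\le\sG+K$ with $K\ge0$, and $T\ge1$, then
\begin{equation}\label{eq:fk}
\log\E_\bx\exp\Bigl\{\frac14H_N(X^N(T))+N\int_0^TA(\mu_t^N)\,dt\Bigr\}\le\frac12H_N(\bx)+(C+K)N+N(T-1)\lambda_N(A).
\end{equation}
The same bound holds without the term $\frac14H_N(X^N(T))$.
\end{proposition}

\begin{proof}
Under $\PP^0_\bx$ let $X^N=\bx+\sqrt2B$. We first show that, for all $\beta,t>0$,
\begin{equation}\label{eq:khas}
\sup_\bx\E^0_\bx\exp\Bigl\{\beta N\int_0^t\sS(\mu^N_u)\,du\Bigr\}\le e^{C(\beta,t)N}.
\end{equation}
We may assume $g\ne0$, so $a<2\le d$. For $i\neq j$ and $t\le1$, the variable $J_{ij}\doteq\int_0^t|X_i^N-X_j^N|^{-a}du$ has mean at most $Ct^{1-a/2}$, uniformly in $\bx$. Khas'minskii's lemma \cite[Chapter~1]{Sz} states that a nonnegative additive functional of this type with mean at most $1/2$ from every starting point has exponential moment at most $2$. By the Markov property, $\E^0_\bx e^{2\beta J_{ij}}\le C(\beta,t)$ for every $t$.

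Now split the pairs $i<j$ into $N$ classes according to $i+j$ modulo $N$. Pairs in one class are disjoint, so their $J_{ij}$ are independent. The exponent in \eqref{eq:khas} is the average, over the classes, of $2\beta\sum J_{ij}$. Convexity of the exponential gives \eqref{eq:khas}.

The drift is locally Lipschitz on $\Omega_N$. For $n>H_N(\bx)$, let $\tau_n$ be the exit time from $O_n=\{H_N<n\}$. By Girsanov's theorem and It\^o's formula, the density of $\PP_\bx$ with respect to $\PP_\bx^0$ up to time $t\wedge\tau_n$ is
\[
\exp\Bigl\{\frac12H_N(\bx)-\frac12H_N(X^N(t\wedge\tau_n))-\int_0^{t\wedge\tau_n}U_N(X^N(u))\,du\Bigr\}.
\]
Hence \eqref{eq:U} and \eqref{eq:khas} give $\PP_\bx(\tau_n\le t)\le e^{(H_N(\bx)-n)/2+C(t)N}$. This tends to zero as $n\to\infty$, which proves global existence.

Put $q(\by)=NA(\mu_\by)-U_N(\by)$ and
\[
\mathcal T_tf(\by)\doteq\E^0_\by\Bigl[f(X^N(t))\,e^{\int_0^tq(X^N(u))du};\ \tau_n>t\Bigr].
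\]
By the Feynman--Kac formula \cite[Chapter~1]{Sz}, $\mathcal T_t$ is the self-adjoint semigroup on $L^2(O_n)$ whose quadratic form is the closure of $\int(|\nabla\psi|^2-q\psi^2)$ on $C_c^\infty(O_n)$. Its norm is therefore at most $e^{Nt\lambda_N(A)}$. By Lemma~\ref{lem:energy}, the function $v\doteq\mathcal T_{T-1}e^{-H_N/4}$ satisfies $\|v\|_2\le e^{CN+N(T-1)\lambda_N(A)}$.

The expectation in \eqref{eq:fk}, restricted to $\{\tau_n>T\}$, equals $e^{H_N(\bx)/2}\mathcal T_1v(\bx)$. By \eqref{eq:U}, $q\le N(K+C+C\sS)$. The density of $X^N(1)$ under $\PP^0_\bx$ is at most $C^N$. So the Cauchy--Schwarz inequality and \eqref{eq:khas} yield $\mathcal T_1v(\bx)\le e^{(C+K)N}\|v\|_2$. Letting $n\to\infty$ proves \eqref{eq:fk}. The last assertion follows from $H_N\ge-CN$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

In this section we assume (A). For $\varphi\in C_c^\infty(\X;\R^d)$ and $\mu\in\cP_p$ with $\sS(\mu)<\infty$, put
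\[
\ell_\varphi(\mu)\doteq\int(-\nabla\cdot\varphi+\varphi\cdot b_\mu)\,d\mu+\frac12\iint_{x\ne y}(\varphi(x)-\varphi(y))\cdot\nabla g(x-y)\,\mu(dx)\mu(dy).
\]
Define $\ell^\delta_\varphi$ in the same way, with $(1-\chi_\delta)\nabla g$ in place of $\nabla g$. Since $p\ge r$, the function $\ell_\varphi^\delta$ is continuous on $\cP_p$ and bounded on the sets $\{m_p\le M\}$. Moreover
\begin{equation}\label{eq:trunc}
|\ell_\varphi(\mu)-\ell^\delta_\varphi(\mu)|\le C_\varphi\,\delta^{a-s}\,\sS(\mu).
\end{equation}
For $\mu\in\Dom$ we have $\sS(\mu)<\infty$ by \eqref{eq:hardy}, and $|\nabla g|*\mu\in L^2(\mu)$ by \eqref{eq:tri} below. Thus $\ell_\varphi(\mu)$ is the $L^2(\mu)$ inner product of $\varphi$ with the vector field in \eqref{eq:rate}. It follows that
\begin{equation}\label{eq:dual}
\ii(\mu)=\sup_\varphi\Bigl\{\ell_\varphi(\mu)-\int|\varphi|^2d\mu\Bigr\},\qquad\mu\in\Dom .
\end{equation}

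\subsection{A lower bound on the limit of the Dirichlet forms}

\begin{proposition}\label{prop:liminf}
Along a subsequence, let $\psi_N\in C_c^\infty(\Omega_N)$ satisfy $\|\psi_N\|_2=1$ and $Q_N(\psi_N)/N\to e<\infty$. Let $\Lambda_N$ be the law of $\mu_\bx$ under $\psi_N^2\,d\bx$. Then $\{\Lambda_N\}$ is relatively compact in $\cP(\cP_p)$, and every limit point $\Lambda$ satisfies $\cI(\Lambda)\le e$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, both $\int\sG\,d\Lambda_N$ and $N^{-1}\int|\nabla\psi_N|^2$ are bounded. Assumption~\ref{ass:coer}(b) then gives $\sup_N\Lambda_N(m_{2r}>M)\to0$ as $M\to\infty$. This proves tightness. Pass to a subsequence with $\Lambda_N\to\Lambda$. Then $\Lambda(\cP_{2r})=1$. Also $\int\sS\,d\Lambda<\infty$, because $\sS$ is lower semicontinuous.

Call $\zeta$ a cylinder function if $\zeta(\mu)=F(\int f_1d\mu,\dots,\int f_nd\mu)$, where $F\in C_c^\infty(\R^n)$, $f_2,\dots,f_n\in C_c^\infty(\X)$, and $f_1=(1+|x|^2)^{p/2}$ (on the torus, $f_1=1$). Such functions are continuous on $\cP_p$ and vanish when $m_p$ is large. They are closed under products and generate the Borel $\sigma$-field.

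Consider a finite sum $\Phi(\mu,x)=\sum_k\zeta_k(\mu)\varphi_k(x)$, with cylinder functions $\zeta_k$ and $\varphi_k\in C_c^\infty(\X;\R^d)$. Let $\Phi^N(\bx)=(\Phi(\mu_\bx,x_i))_{i\le N}$. The inequality $|u|^2\ge2u\cdot w-|w|^2$ with $w=\psi_N\Phi^N$, followed by an integration by parts, gives
\[
Q_N(\psi_N)\ge\int\bigl(-\nabla\cdot\Phi^N+\Phi^N\cdot\nabla H_N-|\Phi^N|^2\bigr)\psi_N^2\,d\bx .
\]
In $\nabla\cdot\Phi^N$, the terms in which $\zeta_k$ is differentiated are bounded multiples of $\int\nabla f_j\cdot\varphi_k\,d\mu_\bx$. These are bounded uniformly in $N$. Hence
\[
\frac1NQ_N(\psi_N)\ge\int\Bigl[\sum_k\zeta_k(\mu)\ell_{\varphi_k}(\mu)-\int|\Phi(\mu,x)|^2\mu(dx)\Bigr]\Lambda_N(d\mu)-\frac{C_\Phi}N .
\]
With $\ell^\delta$ in place of $\ell$, the integrand is bounded and continuous. Letting $N\to\infty$ and then $\delta\to0$, and using \eqref{eq:trunc}, we obtain
\[
\int\sum_k\zeta_k\,\ell_{\varphi_k}\,d\Lambda-\|\Phi\|^2\le e,
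\]
where $\|\cdot\|$ is the norm in $L^2(\Lambda(d\mu)\mu(dx);\R^d)$.

The fields $\Phi$ form a linear space. By the Riesz representation theorem, there is $\xi$ with $\|\xi\|^2\le4e$ such that, for all $\zeta$ and $\varphi$,
\[
\int\zeta(\mu)\Bigl[\ell_\varphi(\mu)-\int\varphi\cdot\xi(\mu,\cdot)\,d\mu\Bigr]\Lambda(d\mu)=0 .
\]
By the monotone class theorem, the bracket vanishes for $\Lambda$-a.e.\ $\mu$. Using a countable set of fields $\varphi$ that is $C^1$-dense among those supported in each ball, we can choose the null set independently of $\varphi$. So, for $\Lambda$-a.e.\ $\mu$, the supremum in \eqref{eq:dual} is at most $\frac14\int|\xi(\mu,\cdot)|^2d\mu$.

The same argument applies with $H_N$ replaced by $0$ and $Q_N(\psi_N)$ by $\int|\nabla\psi_N|^2$. By \eqref{eq:dual0}, it shows that $I(\mu)<\infty$ for $\Lambda$-a.e.\ $\mu$. Thus $\Lambda(\Dom)=1$, and \eqref{eq:dual} gives $\cI(\Lambda)\le\frac14\|\xi\|^2\le e$.
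\end{proof}

\subsection{Completing the upper bound proof}

We use Proposition~\ref{prop:good}, which does not depend on either large deviation bound. Let $A\in C_b(\cP_p)$ satisfy $A\le\ii$. We claim that $\limsup_N\lambda_N(A)\le0$. Otherwise there are $\eps>0$ and normalized $\psi_N$ with $Q_N(\psi_N)/N\le\int A\,d\Lambda_N-\eps$ along a subsequence. Proposition~\ref{prop:liminf} then gives a $\Lambda$ with $\cI(\Lambda)\le\int A\,d\Lambda-\eps$, which contradicts $A\le\ii$.

Since $H_N(\bx^N)\le CN(1+\sM(\bx^N))=o(NT_N)$, Proposition~\ref{prop:fk} now yields
\[
\limsup_{N\to\infty}\frac1{NT_N}\log\E\exp\Bigl\{NT_N\int A\,d\Gamma^{N,T_N}\Bigr\}\le0 .
\]
Fix $\Gamma_0\in\cP(\cP_p)$. By Markov's inequality, its open neighborhood $\{\Gamma:\int A\,d\Gamma>\int A\,d\Gamma_0-\eps\}$ has probability at most $\exp\{-NT_N(\int A\,d\Gamma_0-\eps-o(1))\}$. Since $\ii$ is nonnegative and lower semicontinuous, it is an increasing limit of such functions $A$. So $\sup_A\int A\,d\Gamma_0=\cI(\Gamma_0)$. A finite covering gives the upper bound for compact sets.

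Proposition~\ref{prop:fk} with $A=\sG$ gives, for large $N$,
\[
\PP\Bigl(\int\sG\,d\Gamma^{N,T_N}>M\Bigr)\le e^{-(M-C)NT_N}.
\]
The set $\{\Gamma:\int\sG\,d\Gamma\le M\}$ is tight by Assumption~\ref{ass:coer}(b). So the sequence is exponentially tight, and the upper bound extends to all closed sets. \qed

\medskip
The initial sequence was arbitrary subject to (A). The upper bound is therefore uniform over starting points in $\{\sM\le\delta_NT_N\}$, for any $\delta_N\to0$. The same remark will apply to the lower bound.

\section{Lower Bound}\label{sec:lower}

We continue to assume (A).

\subsection{Reduction to regular target measures}\label{sec:approx}

\begin{definition}
The class $\cP_{\rm reg}$ consists of the probability measures with a smooth positive density which, if $\X=\R^d$, is a constant multiple of $\exp(-|x|^{r+1})$ outside some ball.
\end{definition}

Choose $u>1$ with $(1+s)/d<1/u<3/d$ when $g\ne0$. Define $w$ by $1/u+3/w=3/2$. Then $\nabla g\in L^u$. Also $2\le w\le6$ and $1/w>1/2-1/d$, so $H^1\subset L^w$. The H\"older and Young inequalities give
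\begin{equation}\label{eq:tri}
\bigl\|(|\nabla g|*|f_1f_2|)\,f_3\bigr\|_2\le\|\nabla g\|_u\prod_{k=1}^3\|f_k\|_w\le C\prod_{k=1}^3\|f_k\|_{H^1}.
\end{equation}
For $\mu=f^2dx\in\Dom$ with $f\ge0$, it follows that
\begin{equation}\label{eq:if}
4\,\ii(\mu)=\bigl\|2\nabla f+b_\mu f+(\nabla g*f^2)f\bigr\|_2^2<\infty .
\end{equation}
The next proposition adapts the approximation scheme of \cite[Section~5]{BS}.

\begin{proposition}\label{prop:approx}
(a) For $\mu\in\Dom$ there are $\nu_n\in\cP_{\rm reg}$ such that $\nu_n\to\mu$ in $\cP_{2r}$, $I(\nu_n)\to I(\mu)$ and $\ii(\nu_n)\to\ii(\mu)$.

(b) If $\cI(\Gamma)<\infty$, there are $\Gamma_n\to\Gamma$ in $\cP(\cP_p)$ with $\cI(\Gamma_n)\to\cI(\Gamma)$, each of the form $k^{-1}\sum_{l=1}^k\delta_{\nu_l}$ with $\nu_l\in\cP_{\rm reg}$.
\end{proposition}

\begin{proof}
(a) Write $\mu=f^2dx$ with $f\ge0$. Truncation and mollification give nonnegative $\phi_n\in C_c^\infty$ that converge to $f$ in the norm $\|f\|_{H^1}+\||x|^rf\|_2$. Let $h>0$ be smooth, with $h=\exp(-|x|^{r+1}/2)$ for $|x|\ge1$ (on the torus, $h=1$). Let $f_n$ be $\phi_n+h/n$ normalized in $L^2$, and let $\nu_n=f_n^2dx\in\cP_{\rm reg}$.

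Then $f_n\to f$ in the same norm. So $I(\nu_n)\to I(\mu)$ and $\eps_n\doteq\int(1+|x|)^{2r}|f_n^2-f^2|\,dx\to0$. Since $|b_\mu|\le C(1+|x|)^r$ and $|b_{\nu_n}-b_\mu|\le C\eps_n(1+|x|)^r$, we have $b_{\nu_n}f_n\to b_\mu f$ in $L^2$. The last term in \eqref{eq:if} converges by \eqref{eq:tri}.

(b) Let $\mu_1,\mu_2,\dots$ be independent with law $\Gamma$. Almost surely, $k^{-1}\sum_{l\le k}\delta_{\mu_l}\to\Gamma$ and $k^{-1}\sum_{l\le k}\ii(\mu_l)\to\cI(\Gamma)$. Fix such a realization and apply (a) to each atom.
\end{proof}

\subsection{Construction of the stabilizing dynamics}

Fix $\nu=\varrho\,dx\in\cP_{\rm reg}$. Choose $\eta>0$ so small that $g^\nu\doteq\chi_\eta g$ satisfies $\|g^\nu\|_1\|\varrho\|_\infty\le1/4$. Put
\[
V^\nu\doteq-\log\varrho-g^\nu*\nu .
\]
The \emph{$\nu$-system} is \eqref{eq:sde} with $(V,W,g)$ replaced by $(V^\nu,0,g^\nu)$. Its associated objects carry a superscript $\nu$.

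The function $g^\nu*\nu$ is smooth, and it is bounded together with its derivatives. On $\R^d$ we thus have $V^\nu=|x|^{r+1}+O(1)$, and $x\cdot\nabla V^\nu\ge|x|^{r+1}$ for large $|x|$. Therefore
\begin{equation}\label{eq:nu}
\sD^\nu\ge m_{2r}-C,\qquad |H_N^\nu/N-\sM|\le C .
\end{equation}
Since $\kappa<2r$, the $\nu$-system satisfies Assumptions~\ref{ass:reg} and~\ref{ass:coer} with the same $r,s,a$.

\begin{lemma}\label{lem:unique}
If $\ii^\nu(\mu)=0$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
Here $\mu=\rho\,dx\in\Dom$, so $\rho\in W^{1,1}$. The function $h=g^\nu*\mu$ lies in $W^{1,1}$. It is bounded by \eqref{eq:hardy}, since $g\le C|x|^{-a}$, and $\rho\nabla h\in L^1$ by \eqref{eq:tri}. The product rule therefore applies and gives $\nabla(\rho e^{V^\nu+h})=0$. Thus, for a constant $Z$,
\[
\rho=Z^{-1}\varrho\,\exp\{g^\nu*\nu-g^\nu*\mu\}.
\]
We have $0\le g^\nu*\nu\le1/4$. By Jensen's inequality, $Z\ge\exp\{-\int g^\nu*\nu\,d\mu\}\ge e^{-1/4}$. Hence $\rho\le e^{1/2}\varrho\le2\|\varrho\|_\infty$. With $f=\rho-\varrho$ we obtain
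\[
\frac{\|f\|_2^2}{2\|\varrho\|_\infty}\le\int f\log\frac\rho\varrho\,dx=-\int f\,(g^\nu*f)\,dx\le\frac{\|f\|_2^2}{4\|\varrho\|_\infty}.
\]
So $f=0$.
\end{proof}

The singular parts of the two drifts cancel. Precisely, $\frac14|\nabla H_N-\nabla H_N^\nu|^2(\bx)=Nc^\nu(\mu_\bx)$, where
\[
c^\nu(\mu)\doteq\frac14\int\bigl|b_\mu+\nabla(g-g^\nu)*\mu-\nabla V^\nu\bigr|^2d\mu .
\]
Like $\sD$, the function $c^\nu$ is continuous on $\cP_{2r}$ and bounded by $C(1+m_{2r})$. Moreover $c^\nu(\nu)=\ii(\nu)$.

\subsection{Stabilization and convergence of the costs}

\begin{proposition}\label{prop:stab}
Let $t_N\to\infty$. Run the $\nu$-system from a random initial state with $\E\,\sM(X^N(0))=o(t_N)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\E\,\sM(X^N(t_N))=o(t_N)$;
\item $\Gamma^{N,t_N}\to\delta_\nu$ in probability in $\cP(\cP_p)$;
\item $\E\int c^\nu\,d\Gamma^{N,t_N}\to\ii(\nu)$.
\end{enumerate}
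\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:fk} to the $\nu$-system, conditionally on $X^N(0)$, first with $A=0$ and then with $A=\sG^\nu$. Jensen's inequality and \eqref{eq:nu} give
\begin{equation}\label{eq:mom}
\E\,\sM(X^N(t_N))\le2\,\E\,\sM(X^N(0))+C,\qquad\E\int(m_{2r}+\sS)\,d\Gamma^{N,t_N}\le C .
\end{equation}
This proves (a). There are $\delta_N\to0$ such that $\sM(X^N(0))\le\delta_Nt_N$ with probability tending to one. By Lemma~\ref{lem:unique}, the rate function $\cI^\nu$ vanishes only at $\delta_\nu$. So (b) follows from the uniform upper bound for the $\nu$-system.

On the torus, (c) follows from (b). On $\R^d$ we need uniform integrability. For large $R$, let $\phi_R(x)=(1-\chi_R(x))|x|^{r+1}$. This function is radially nondecreasing, and
\[
\nabla V^\nu\cdot\nabla\phi_R\ge|x|^{2r}\mathbf 1_{\{|x|\ge2R\}},\qquad|\nabla^2\phi_R|\le C|x|^{r'}\mathbf 1_{\{|x|\ge R\}} .
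\]
Consider the drift of $\int\phi_R\,d\mu_t^N$, and write $\mu=\mu^N_t$. The Laplacian contributes at most $CR^{r'-2r}m_{2r}(\mu)$. After symmetrization, the interaction, if present, contributes at most
\[
C\iint_{x\ne y,\ |x|\ge R/2}|x|^{r'}|x-y|^{-s}\,\mu(dx)\mu(dy)\le C\bigl(R^{\kappa-2r}m_{2r}(\mu)\bigr)^{1-s/a}\sS(\mu)^{s/a},
\]
by H\"older's inequality. The drift is thus at most $-\int_{|x|\ge2R}|x|^{2r}d\mu+\eps_R(m_{2r}+\sS)(\mu)$, where $\eps_R\to0$ as $R\to\infty$. Since $\phi_R\ge0$, It\^o's formula with localization and \eqref{eq:mom} give
\[
\E\int\Bigl(\int_{|x|\ge2R}|x|^{2r}d\mu\Bigr)\Gamma^{N,t_N}(d\mu)\le\frac{\E\,\sM(X^N(0))}{t_N}+C\eps_R .
\]
Together with (b), this shows that $\E\int|m_{2r}(\mu)-m_{2r}(\nu)|\,\Gamma^{N,t_N}(d\mu)\to0$. Under the mean measure $\E\Gamma^{N,t_N}$, therefore, $\mu\to\nu$ in probability in $\cP_{2r}$ and $m_{2r}(\mu)$ is uniformly integrable. This proves (c).
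\end{proof}

\subsection{Completion of the lower bound}

Let $\Gamma=k^{-1}\sum_{l=1}^k\delta_{\nu_l}$ with $\nu_l\in\cP_{\rm reg}$, and let $O$ be an open set containing $\Gamma$. Let $\QQ_N$ be the law of the process that starts from $\bx^N$ and follows the $\nu_l$-system on $[(l-1)T_N/k,\,lT_N/k]$ for each $l$. Let $\PP_N$ be the law of \eqref{eq:sde} on $[0,T_N]$.

By part (a) and induction, Proposition~\ref{prop:stab} applies on each of the $k$ intervals. Part (b) gives $\QQ_N(\Gamma^{N,T_N}\in O)\to1$. Both processes stay in $\Omega_N$. Apply Girsanov's theorem up to the times $\tau_n$ and let $n\to\infty$. With part (c), this gives
\[
\frac{R(\QQ_N\|\PP_N)}{NT_N}\le\frac1{T_N}\sum_{l=1}^k\E^{\QQ_N}\int_{(l-1)T_N/k}^{lT_N/k}c^{\nu_l}(\mu_t^N)\,dt\longrightarrow\cI(\Gamma).
\]
By \eqref{eq:ent},
\[
\liminf_{N\to\infty}\frac1{NT_N}\log\PP(\Gamma^{N,T_N}\in O)\ge-\cI(\Gamma).
\]
Proposition~\ref{prop:approx}(b) extends this inequality to every $\Gamma\in O$. \qed

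\section{Compactness of the level sets of the rate function}\label{sec:compact}

\begin{proposition}\label{prop:good}
The functions $\ii$ and $\cI$ have compact level sets in $\cP_p$ and $\cP(\cP_p)$, respectively.
\end{proposition}

\begin{proof}
For $\nu\in\cP_{\rm reg}$, expand the square in \eqref{eq:rate} and integrate by parts. Using $\Delta(g*\nu)\le C$ and \eqref{eq:cross} as in the proof of \eqref{eq:U}, we get
\begin{align*}
4\,\ii(\nu)&=I(\nu)+\int|b_\nu+\nabla g*\nu|^2d\nu-2\int\bigl(\nabla\cdot b_\nu+\Delta(g*\nu)\bigr)d\nu\\
&\ge I(\nu)+\tfrac12\sD(\nu)-C(1+\sS(\nu)).
\end{align*}
By \eqref{eq:hardy}, $\sS\le\eps I+C_\eps$. Hence $I+\sD\le8\,\ii+C$ on $\cP_{\rm reg}$. By Proposition~\ref{prop:approx}(a), the same holds on $\Dom$.

Suppose that $\ii(\mu_n)\le M$. Then $I(\mu_n)$, $\sS(\mu_n)$ and $m_{2r}(\mu_n)$ are bounded. A subsequence converges in $\cP_p$ to some $\mu$, and $\mu\in\Dom$ by \eqref{eq:dual0}. By \eqref{eq:trunc}, $\ell_\varphi(\mu_n)\to\ell_\varphi(\mu)$ for every $\varphi$. So $\ii(\mu)\le M$ by \eqref{eq:dual}. This proves the claim for $\ii$.

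The set $\{\cI\le M\}$ is now tight by Markov's inequality. It is closed because $\ii$ is nonnegative and lower semicontinuous.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} under (A).

\section{Large initial data}\label{sec:initial}

Assume (B). We show that the system reaches a state satisfying (A) in negligible time. The first part of (B) and the bound $g\le C|x|^{-a}$ give $\sM(\bx)\le C(1+\sG(\mu_\bx))$. For $L\ge1$ let
\[
\sigma_L\doteq\inf\{t\ge0:\sG(\mu^N_t)\le L\}.
\]
If $\sG(\mu_\bx)\le2L$, then Proposition~\ref{prop:fk} with $A=\sG$ gives, for some $C_1\ge1$ and all $t\ge1$,
\[
\PP_\bx(\sigma_L>t)\le\exp\{N(C_1L+C_1t-Lt)\}.
\]
For $L,t\ge4C_1$ the right side is at most $e^{-NLt/2}$. Put $L_N=T_N^{1/2}$. For large $N$, every $L\ge L_N$, and every $\bx$ with $\sG(\mu_\bx)\le2L$, it follows that
\[
\E_\bx\exp\{\tfrac14NL_N(\sigma_L-4C_1)\}\le2 .
\]
Let $n_N=\lceil\log_2(2+\sG(\mu_0^N))\rceil$. Since $\sD\le C(1+m_{2r})$, (B) gives $n_N=o(T_N)$. Apply the strong Markov property at the levels $2^jL_N$, for $j=n_N-1,\dots,0$. With $\sigma=\sigma_{L_N}$, we obtain $\sigma<\infty$ almost surely and
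\begin{equation}\label{eq:sigma}
\PP\bigl(\sigma>4C_1n_N+T_N^{3/4}\bigr)\le2^{n_N}\exp\{-\tfrac14NT_N^{5/4}\}.
\end{equation}

We have $\sM(X^N(\sigma))\le CT_N^{1/2}$. By the strong Markov property and the uniform version of case (A), the occupation measure over $[\sigma,\sigma+T_N]$ satisfies the LDP with rate function $\cI$. It differs from $\Gamma^{N,T_N}$ by at most $2\sigma/T_N$ in total variation. By \eqref{eq:sigma}, the two sequences are exponentially equivalent at speed $NT_N$. Such sequences satisfy the same LDP when the rate function has compact level sets \cite[Theorem~4.2.13]{DZ}. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Necessity of the coercivity condition}\label{sec:nec}

We prove Theorem~\ref{thm:iff}. The implication (ii)$\Rightarrow$(i) is Theorem~\ref{thm:main} with $r=1$ and $p=0$. For the rest of the section assume (i). Since $\cI(\delta_\mu)=\ii(\mu)$, the level sets of $\ii$ are weakly compact. We will use the elementary bounds
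\begin{equation}\label{eq:elem}
|b_\mu-b_{\delta_0}|\le C\,m_1(\mu),\qquad m_1(\mu)^2\le2R^2+2\mu(|x|\ge R)\,m_2(\mu).
\end{equation}

\begin{lemma}\label{lem:nec1}
We have $|b_{\delta_0}(x)|^2\ge c|x|^2-C$, and $\sD(\mu)\to\infty$ as $m_2(\mu)\to\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian law. For $\mu\in\cP_2$ we have $I(\mu*\gamma)\le d$ and $|b_{\mu*\gamma}(x+z)-b_\mu(x)|\le C(1+|z|)$. Hence
\begin{equation}\label{eq:smooth}
\ii(\mu*\gamma)\le C(1+\sD(\mu)).
\end{equation}
If the first claim fails, there are points $x_k$, $k\ge1$, with $|x_k|\ge2^k$ and $|b_{\delta_0}(x_k)|\le2^{-k}|x_k|$. Let $\mu_n$ put mass $|x_k|^{-2}$ at $x_k$ for $k\le n$, and the remaining mass at $0$. Then $m_1(\mu_n)\le1$, and $\sD(\mu_n)$ is bounded by \eqref{eq:elem}. By \eqref{eq:smooth}, the measures $\mu_n*\gamma$ lie in one level set of $\ii$. Their weak limit has infinite second moment, so this level set is not closed. This is a contradiction.

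The first claim and \eqref{eq:elem} give $m_2\le C(1+\sD+m_1^2)$ on $\cP_2$. By \eqref{eq:smooth}, each set $\{\sD\le K\}$ is tight. Taking $R$ large in \eqref{eq:elem} shows that $m_2$ is bounded on it.
\end{proof}

The upper bound for the whole space gives $\inf\cI=0$. So $\mathcal Z\doteq\{\ii=0\}$ is nonempty and compact. Fix $\nu\in\mathcal Z$. Its density is proportional to $e^{-v}$, where $v=V+W*\nu$ has bounded Hessian. Jensen's inequality gives $\int_{|y-x|\le1}e^{-v(y)}dy\ge c\,e^{-v(x)}$, so $v$ is bounded below. Add a constant so that $v\ge1$.

A nonnegative function with bounded Hessian satisfies $|\nabla v|^2\le Cv$. Since $\nabla v=b_\nu$, Lemma~\ref{lem:nec1} gives $|\nabla v|^2\ge c|x|^2-C$. Hence $Y(\mu)\doteq\int v\,d\mu$ is comparable to $1+m_2(\mu)$. The next lemma says that $Y$ cannot stay large unless a fixed fraction of the mass is far away.

\begin{lemma}\label{lem:nec2}
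There are a weakly closed set $\cC$ disjoint from $\mathcal Z$, and positive constants $c_1,C_2,Y_0$, with the following property. The drift of $\log Y(\mu_t^N)$ is always at most $C_2$. It is at most $-c_1$ when $\mu^N_t\notin\cC$ and $Y(\mu_t^N)\ge Y_0$. The martingale part has quadratic variation at most $Ct/N$.
\end{lemma}

\begin{proof}
The drift of $Y$ at $\mu$ is
\[
\int(\Delta v-\nabla v\cdot b_\mu)\,d\mu\le C-\frac12\int|\nabla v|^2d\mu+\frac12\|b_\mu-b_\nu\|_\infty^2\le-3c_1Y+C(1+m_1^2).
\]
This is at most $C_2Y$. By \eqref{eq:elem}, there is $\eps>0$ such that, for every $R$, it is at most $-2c_1Y+C(1+R^2)$ outside the closed set $\cC\doteq\{\mu:\mu(|x|\ge R)\ge\eps\}$. Since $\mathcal Z$ is tight, we can fix $R$ with $\cC\cap\mathcal Z=\emptyset$. Then take $Y_0$ large. The It\^o correction for the logarithm is nonpositive. The quadratic variation has density $2N^{-1}Y^{-2}\int|\nabla v|^2d\mu\le C/N$.
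\end{proof}

\noindent\textbf{Proof that $\cE$ is bounded below.} Suppose that it is not. We have $|\cE|\le CY$ and $\Delta H_N\le CN$. By Lemma~\ref{lem:nec1}, we can choose $M$, independent of $N$, such that
\[
\cE(\mu_\bx)\le-M\quad\Longrightarrow\quad Y(\mu_\bx)\ge Y_0\ \text{ and }\ U_N(\bx)\ge0 .
\]

We first steer the system into this region. Convolution with $\mathcal N(0,2I_d)$ changes $\cE$ by a bounded amount. So there is $\mu'\in\cP_2$ such that $\mu''=\mu'*\mathcal N(0,2I_d)$ satisfies $\cE(\mu'')<-M-1$. Let $y_i$ be i.i.d.\ with law $\mu'$, independent of the Brownian motions. Let $\QQ_N$ be the law on $[0,1]$ of the paths
\[
x_i^N+t(y_i-x_i^N)+\sqrt2B_i(t),\qquad i=1,\dots,N.
\]
By Girsanov's theorem and convexity, its entropy relative to the law of \eqref{eq:sde} is at most $CN(1+m_2(\mu_0^N))=o(NT_N)$. Under $\QQ_N$, $\mu_1^N\to\mu''$ in probability in $\cP_2$. By \eqref{eq:ent}, the event
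\[
F_N\doteq\{\cE(\mu_1^N)\le-M-1,\ Y(\mu_1^N)\le Y(\mu'')+1\}
\]
satisfies $\PP(F_N)\ge e^{-o(NT_N)}$.

The drift of $e^{H_N/2}(X^N)$ is $-U_Ne^{H_N/2}$. So, from time $1$, this process is a supermartingale until $\cE(\mu_t^N)$ reaches $-M$. Given $F_N$, the probability that this level is ever reached is at most $e^{-N/2}$. Given $F_N$, the martingale increment in Lemma~\ref{lem:nec2} over $[1,T_N]$ is at most $T_N^{1/2}$ with probability at least $1-C/N$.

Let $\theta_N$ be the time that $\mu^N_t$ spends in $\cC$ during $[1,T_N]$. With conditional probability tending to one,
\[
0\le\log Y(\mu^N_{T_N})\le C+T_N^{1/2}+C_2\theta_N-c_1(T_N-1-\theta_N).
\]
For large $N$ this forces $\theta_N\ge c_2T_N$, with a constant $c_2>0$. Therefore
\[
\PP\bigl(\Gamma^{N,T_N}(\cC)\ge c_2\bigr)\ge e^{-o(NT_N)}.
\]
But $\{\Gamma:\Gamma(\cC)\ge c_2\}$ is closed, and on this set $\cI\ge c_2\inf_\cC\ii>0$. This contradicts the upper bound and completes the proof of Theorem~\ref{thm:iff}. \qed

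\section{Examples}\label{sec:examples}

Write $\bar x_\mu\doteq\int x\,d\mu$, and let $\mu^\circ$ be the translate of $\mu$ with mean zero.

\subsection{The quadratic model}
Let $V=\frac\alpha2|x|^2$, $W=\frac\beta2|x|^2$ and $g=0$. Then
\[
2\cE(\mu)=\alpha|\bar x_\mu|^2+(\alpha+\beta)\,m_2(\mu^\circ),\qquad
\sD(\mu)=\alpha^2|\bar x_\mu|^2+(\alpha+\beta)^2m_2(\mu^\circ).
\]
By Theorem~\ref{thm:iff}, the LDP holds exactly when $\alpha>0$ and $\beta>-\alpha$. The range covered in \cite{BS} is $\alpha>0$, $\beta>-\alpha/2$.

\subsection{Systems without confinement}

\begin{corollary}\label{cor:center}
Let $\X=\R^d$, $V=0$, $r\ge1$ and $\kappa<2$. Suppose that Assumption~\ref{ass:coer} holds for measures with mean zero, and that the centered initial configurations satisfy (A). Then, for $p<2r$, the occupation measure of $(\mu_t^N)^\circ$ over $[0,T_N]$ satisfies the LDP on $\cP(\cP_p)$ with speed $NT_N$. The rate function equals $\cI(\Gamma)$ if $\Gamma$ is carried by measures with mean zero, and equals $\infty$ otherwise.
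\end{corollary}

\begin{proof}
Consider the potentials $\tilde V=\frac12|x|^2$ and $\tilde W=W-\frac12|x|^2$, with the same $g$. Their force is $\tilde b_\mu=\bar x_\mu+b_\mu$. The extra term is the same for every particle, so the centered process is unchanged. The score and the interaction forces have mean zero, so
\[
\tilde\cE(\mu)=\tfrac12|\bar x_\mu|^2+\cE(\mu^\circ),\quad
\tilde\sD(\mu)=|\bar x_\mu|^2+\sD(\mu^\circ),\quad
\tilde\ii(\mu)=\tfrac14|\bar x_\mu|^2+\ii(\mu^\circ).
\]
Since $\kappa<2$, the new potentials satisfy Assumption~\ref{ass:coer}. Apply Theorem~\ref{thm:main}, starting from the centered configurations. The map $\mu\mapsto\mu^\circ$ is continuous on $\cP_p$ for $p\ge1$, so the contraction principle gives the result.
\end{proof}

For $W=|x|^{r+1}$ with $1\le r<3$ and $g=0$, testing against $|x|^{r-1}x$ gives $\sD\ge c\,m_{2r}$ on centered measures. So the corollary includes the classical granular interaction $W=|x|^3$.

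\subsection{Sharpness}

\emph{The topology.} On $\R^d$, Theorem~\ref{thm:main} always fails for $p=2r$. Let $\gamma$ be the standard Gaussian law and $\mu_n=(1-n^{-2r})\gamma+n^{-2r}\gamma(\cdot-ne_1)$. Then $I(\mu_n)$ and $m_{2r}(\mu_n)$ are bounded, so $\ii(\mu_n)$ is bounded. However, $\mu_n\to\gamma$ weakly while $m_{2r}(\mu_n)\to m_{2r}(\gamma)+1$. So the level sets of $\cI$ are not all compact in $\cP(\cP_{2r})$.

\medskip\noindent
\emph{The initial data.} In (B), $o(T_N)$ cannot be replaced by $\eps T_N$ for any $\eps>0$. Take $V=\frac12|x|^2$, $W=g=0$ and $x_i^N=e^{\beta T_N}e_1$, with $0<\beta<1$. For $t\le\beta T_N/2$, each particle is Gaussian with covariance at most $I_d$ and mean of norm at least $e^{\beta T_N/2}$. So $\Gamma^{N,T_N}$ does not converge to $\delta_\gamma$, which is the only zero of $\cI$.

\medskip\noindent
\emph{Evenness.} Formula \eqref{eq:rate} can fail when $W$ is not even, because of rotating waves of Sakaguchi--Kuramoto type. On $\R/2\pi\mathbb Z$, let $\nu$ be the invariant law of
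\[
dZ=-(1+\sin Z)\,dt+\sqrt2\,dB .
\]
Applying the generator to $\cos$ gives $\int(\sin^2+\sin-\cos)\,d\nu=0$. Hence $\int e^{ix}d\nu\ne0$, and there is $W=K\cos(\cdot-\alpha)$ with $W'*\nu=\sin$. Take $V=g=0$, and let $\nu_t$ be $\nu$ translated by $t$.

Let $Z_i$ be independent copies of $Z$ started from $x_i^N$. The processes $Z_i(t)+t$ have drift $-W'*\nu_t$. By independence and uniform ergodicity of $Z$, their empirical measure satisfies
\[
\E\Bigl|\int f\,d(\mu_t^N-\nu_t)\Bigr|^2\le C\|f\|_\infty^2\,(N^{-1}+e^{-ct}).
\]
So their law has entropy $o(NT_N)$ relative to that of \eqref{eq:sde}, and their occupation measure converges to $\Gamma_*=(2\pi)^{-1}\int_0^{2\pi}\delta_{\nu_t}dt$. By \eqref{eq:ent}, every neighborhood of $\Gamma_*$ has probability at least $e^{-o(NT_N)}$ under \eqref{eq:sde}.

On the other hand, $\cI(\Gamma_*)=\ii(\nu)>0$, because the density proportional to $e^{\cos x}$ is not invariant for $Z$. Formula \eqref{eq:dual} holds here for every $\mu$, so $\cI$ is lower semicontinuous. The upper bound with $\cI$ therefore fails on a small closed neighborhood of $\Gamma_*$.

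\end{document}
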